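\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ui}{^{(1)}}
\newcommand{\uii}{^{(2)}}
\newcommand{\di}{_{(1)}}
\newcommand{\dii}{_{(2)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{\bf Noetherian Hopf algebroids:\\ antipodes, integrals and injective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Skryabin's conjecture for weak Hopf algebras: a weak Hopf algebra that is noetherian on either side has a bijective antipode. The theorem holds for every Hopf algebroid over a semisimple base ring whose total ring has finite uniform dimension on one side. It therefore contains the recent theorem of Sciandra on Hopf algebras. The proof plays the left and the right coproduct of a Hopf algebroid against each other. As an application we prove the Brown--Goodearl conjecture for affine noetherian weak Hopf algebras satisfying a polynomial identity: they are finite direct sums of Artin--Schelter Gorenstein weak Hopf algebras.
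\end{abstract}

\section{Introduction}

The antipode of a finite dimensional Hopf algebra is bijective \cite{LS}, and so is that of a finite dimensional weak Hopf algebra \cite{BNS}. In infinite dimensions both surjectivity \cite{T} and injectivity \cite{Sch} can fail. Skryabin conjectured in \cite{Sk} that neither failure occurs in a noetherian Hopf algebra. He proved injectivity for stably finite Hopf algebras, and bijectivity in the semiprime noetherian and the affine noetherian PI cases. The Artin--Schelter (AS) Gorenstein case was settled in \cite{LOWY}. Recently Sciandra \cite{Sc} proved the conjecture, by showing that finite uniform dimension on one side suffices. Braided Hopf algebras are studied in \cite{X}.

For weak Hopf algebras the problem has remained open. Their noetherian theory was begun by Rogalski, Won and Zhang \cite{RWZ1,RWZ2}, who proved bijectivity when the algebra is noetherian and a finite direct sum of AS Gorenstein algebras \cite[Theorem 0.5]{RWZ2}. That such a decomposition always exists is itself a conjecture, the weak Hopf form of the conjecture of Brown and Goodearl \cite{BG,Br}. In its strongest form it asks for summands that are weak Hopf algebras. It is known for weak Hopf algebras that are finite modules over an affine centre \cite{RWZ1,RWZ2}. For ordinary Hopf algebras it is known in the larger class of affine noetherian PI algebras, by the theorem of Wu and Zhang \cite{WZ}.

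We settle the first problem completely. {\em Every left or right noetherian weak Hopf algebra over a field has a bijective antipode} (Corollary \ref{cor:wha}). More generally, Theorem \ref{thm:main} proves this for all Hopf algebroids over semisimple rings, under a hypothesis implied by finite uniform dimension on one side. The base ring need not be finite over its centre, and no ground field is involved. We then settle the second problem in the PI case. {\em Every affine noetherian PI weak Hopf algebra is a finite direct sum of AS Gorenstein weak Hopf algebras} (Theorem \ref{thm:BG}). We do not prove the Brown--Goodearl conjecture without a polynomial identity, and we make no claim about base rings that are not semisimple.

Our tool is the principle on which B\"ohm and Szlach\'anyi \cite{BS} based their notion of Hopf algebroid. An antipode belongs to a pair of bialgebroid structures, a left and a right one, which commute with each other and which it interchanges. In \cite{BS} the antipode is bijective by definition. This requirement was dropped in \cite{B1}, and we show that for noetherian rings over a semisimple base it follows from the other axioms.

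The general strategy comes from the Hopf algebra case. One proves that the conductor of a finite coideal into the image of the antipode is large and is itself a coideal. This goes back to Skryabin \cite{Sk}, and the insight that finite uniform dimension and essential submodules suffice for the problem is due to Sciandra \cite{Sc}. Over a non-trivial base three obstacles appear, and the two-sided structure removes each of them. First, coideals have to be finitely generated on both sides. This holds because the two coproducts of an element have the same legs. Second, the Galois map is no longer an endomorphism, so its matrix is not square. We make it square by using the periodicity of $S^2$ on the simple modules of the base. Third, the conductor is shown to be a coideal by a formula that contains one leg of the left coproduct and both legs of the right one.

Section \ref{sec:pre} fixes notation. Section \ref{sec:ex} describes weak Hopf algebras in these terms. Bijectivity of the antipode is proved in Section \ref{sec:anti}. In Section \ref{sec:int} we study homological integrals and deduce the Gorenstein property.

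\section{Preliminaries on Hopf algebroids}\label{sec:pre}

For left and right bialgebroids we follow \cite{BS}. Their coproducts are written $\gamma_L(a)=a\di\ot a\dii$ and $\gamma_R(a)=a\ui\ot a\uii$, with summation understood.

\begin{defi}[\cite{B1,B2}]
A {\em Hopf algebroid} consists of a left bialgebroid $(A,L,s_L,t_L,\gamma_L,\pi_L)$, a right bialgebroid $(A,R,s_R,t_R,\gamma_R,\pi_R)$ on the same ring, and an additive map $S\colon A\to A$, such that $s_L(L)=t_R(R)$, $t_L(L)=s_R(R)$ and
\begin{gather}
(\gamma_L\ot\id)\gamma_R=(\id\ot\gamma_R)\gamma_L,\qquad
(\gamma_R\ot\id)\gamma_L=(\id\ot\gamma_L)\gamma_R,\label{mixed}\\
S(t_L(l)\,a\,t_R(r))=s_R(r)S(a)s_L(l),\\
S(a\di)a\dii=s_R\pi_R(a),\qquad a\ui S(a\uii)=s_L\pi_L(a).\label{antip}
\end{gather}
\end{defi}

The antipode $S$ is a ring anti-homomorphism, and
\begin{equation}\label{swap}
\gamma_L(S(a))=S(a\uii)\ot S(a\ui),\qquad \gamma_R(S(a))=S(a\dii)\ot S(a\di).
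\end{equation}
Moreover $\pi_RS=\pi_Rs_L\pi_L$, where $\pi_Rs_L\colon L\to R$ is an anti-isomorphism. Reversing the product and both coproducts gives again a Hopf algebroid, with the same antipode. These facts do not need $S$ to be bijective; see \cite{B1} or \cite[Section 4]{B2}.

It is convenient to work inside $A$. Put
\[
B=s_L(L),\qquad C=s_R(R),\qquad \eps_B=s_L\pi_L,\qquad \eps_C=s_R\pi_R .
\]
The subrings $B$ and $C$ commute, and $S$ restricts to anti-isomorphisms $B\to C$ and $C\to B$. The symbol $S^{-1}$ is applied only to elements of $B$ or $C$. For $x,x'\in B$ and $y,y'\in C$, our three tensor squares of $A$ have the defining relations
\[
ya\ot_Lb=a\ot_LS(y)b,\qquad aS(x)\ot_Rb=a\ot_Rbx,\qquad ay\ot_Cb=a\ot_Cyb .
\]
Both coproducts are multiplicative, and the bialgebroid axioms give
\begin{gather}
\gamma_L(xyax'y')=xa\di x'\ot ya\dii y',\qquad
\gamma_R(xyax'y')=xa\ui x'\ot ya\uii y',\label{lin}\\
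S(x)a\ui\ot_Ra\uii=a\ui\ot_Rxa\uii,\qquad \eps_B(ya)=\eps_B(a)S(y),\label{tak}\\
a=\eps_B(a\di)a\dii=S^{-1}(\eps_B(a\dii))a\di=a\ui\eps_C(a\uii)=a\uii S^{-1}(\eps_C(a\ui)).\label{counit}
\end{gather}
By (\ref{mixed}), (\ref{antip}) and (\ref{counit}), the right $A$-module maps
\begin{equation}\label{galois}
\begin{aligned}
\alpha&\colon A\ot_CA\to A\ot_LA,& a\ot b&\mapsto a\di\ot a\dii b,\\
\psi&\colon A\ot_LA\to A\ot_CA,& a\ot b&\mapsto a\ui\ot S(a\uii)b
\end{aligned}
\end{equation}
are inverse to each other.

{\em From now on $L$ is semisimple artinian.} Then so are $R$, $B$ and $C$. Tensor products of submodules may therefore be regarded as subsets of the tensor squares of $A$. The kernel of a tensor product $f\ot g$ of module maps defined on $M$ and $N$ is $\ker f\ot N+M\ot\ker g$.

\section{The motivating example: weak Hopf algebras}\label{sec:ex}

Let $(H,\Delta,\eps,S)$ be a weak Hopf algebra over a field \cite{BNS}, of any dimension. Its target and source subalgebras $H_t$ and $H_s$ are finite dimensional and separable. The antipode restricts to anti-isomorphisms between them, whether or not it is bijective on $H$. Composing $\Delta$ with the projections onto $H\ot_LH$ and $H\ot_RH$ makes $H$ a Hopf algebroid with $B=H_t$, $C=H_s$ and the same antipode \cite{BS,B2}. Its base is semisimple, so Section \ref{sec:anti} applies to it.

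If $H$ is a Hopf algebra and $V$ is a right coideal of dimension $n$, then $\alpha$ restricts to an automorphism of the free module $V\ot H$. Its matrix is the coefficient matrix $(c_{ij})$ of $V$, with inverse $(S(c_{ij}))$. Hence $H$ is obtained from $S(H)$ by inverting square matrices. It matters that they are square, since a finiteness condition on a ring controls the cokernel of an injective map only when source and target have the same size.

For a weak Hopf algebra, $V\ot_CH$ and $V\ot_LH$ are projective modules induced from two different subalgebras. For example, let $H$ be the algebra of a groupoid with finitely many objects, and let $V$ be spanned by an arrow $g$ from $i$ to $j$. Then $\alpha$ restricts to multiplication by $g$, from $\id_iH$ to $\id_jH$. In general we shall have to find an isomorphism between the two projective modules that is defined over $S(H)$.

\section{The antipode}\label{sec:anti}

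Throughout this section $A$ is a Hopf algebroid over a semisimple base.

\subsection{Finite coideals}

Every tensor involves only a submodule of finite length of either factor. For $a\in A$ there is therefore a smallest left $C$-submodule $V(a)\subseteq A$ with $\gamma_L(a)\in V(a)\ot_LA$. Likewise there is a smallest left $B$-submodule $W(a)$ with $\gamma_L(a)\in A\ot_LW(a)$. The right coproduct leads to the same two subsets.

\begin{lemma}\label{lem:fin}
Let $a\in A$, $V=V(a)$ and $W=W(a)$.

i) $V$ is a $C$-$C$ subbimodule containing $a$, finitely generated on each side, and
$\gamma_L(V)\subseteq V\ot_LA$, $\gamma_R(V)\subseteq V\ot_RA$.

ii) $W$ is a $B$-$B$ subbimodule containing $a$, finitely generated on each side, and
$\gamma_L(W)\subseteq A\ot_LW$, $\gamma_R(W)\subseteq A\ot_RW$.
\end{lemma}

\begin{proof}
Let $V'$ be the smallest right $C$-submodule with $\gamma_R(a)\in V'\ot_RA$. Then $V$ is finitely generated on the left and $V'$ on the right. Let $p$ and $p'$ be the projections onto $A/V$ and $A/V'$.

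The map $f=(p'\ot\id)\gamma_R$ is left $C$-linear by (\ref{lin}), where $C$ acts on the second factor of the target. By (\ref{mixed}),
\[
(f\ot\id)\gamma_L(a)=(p'\ot\gamma_L)\gamma_R(a)=0 .
\]
So $V\subseteq\ker f$, which means $\gamma_R(V)\subseteq V'\ot_RA$. Then (\ref{counit}) gives $V\subseteq V'$. In the same way the right $C$-linear map $(p\ot\id)\gamma_L$ vanishes on $V'$. So $\gamma_L(V')\subseteq V\ot_LA$ and $V'\subseteq V$. Finally $a\in V$ by (\ref{counit}). This proves i). Part ii) is proved by the same argument applied to the second legs.
\end{proof}

For $V=V(a)$ the maps (\ref{galois}) thus restrict to mutually inverse isomorphisms
\begin{equation}\label{galV}
\alpha_V\colon V\ot_CA\to V\ot_LA,\qquad \psi_V\colon V\ot_LA\to V\ot_CA .
\end{equation}
We describe these modules by matrices. Let $X$ be any $C$-$C$ bimodule that is finitely generated on each side. Regard its left action as a right $B$-action, by $\xi\cdot S(y)=y\xi$. There are idempotents $e\in M_n(C)$ and $f\in M_n(B)$ with $X_C\cong eC^n$ and $X_B\cong fB^n$. Then
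\begin{equation}\label{ef}
X\ot_CA\cong eA^n,\qquad X\ot_LA\cong fA^n .
\end{equation}

\subsection{Square matrices}

Two idempotents $e,f\in M_n(K)$ are {\em equivalent over} the ring $K$ if $eK^n\cong fK^n$. This means that $qq'=f$ and $q'q=e$ for some $q\in fM_n(K)e$ and $q'\in eM_n(K)f$. Ring homomorphisms preserve equivalence. Note that $S(A)$ is a subring containing $B$ and $C$.

\begin{lemma}\label{lem:per}
Let $e\in M_n(C)$ and $f\in M_n(B)$ be idempotents. Suppose that $S^{2j}(e)$ and $S^{2j}(f)$ are equivalent over $A$ for some $j\geq0$. Then $e$ and $f$ are equivalent over $S(A)$.
\end{lemma}

\begin{proof}
The map $S^2$ restricts to automorphisms of $B$ and $C$. These permute the finitely many isomorphism classes of simple modules. Choose $m>j$ divisible by the orders of both permutations. Then $S^{2m}(e)$ is equivalent to $e$ over $C$, and $S^{2m}(f)$ is equivalent to $f$ over $B$. Applying $S^{2(m-j)}$ to the given equivalence shows that $S^{2m}(e)$ and $S^{2m}(f)$ are equivalent over $S(A)$.
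\end{proof}

Let $K\subseteq A$ be a subring. A matrix over $A$ is {\em rational over} $K$ if it has the form $PZ^{-1}Q$, where $P,Z,Q$ are matrices over $K$ and $Z$ is square and invertible over $A$. We recall the standard properties of this notion \cite[Chapter 7]{Co}. Sums and products of rational matrices are rational, as one sees by inverting
\[
\begin{pmatrix}Z&0\\0&Z'\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}Z&-QP'\\0&Z'\end{pmatrix}.
\]
In particular a matrix is rational if and only if its entries are. If a square matrix $X=PZ^{-1}Q$ is invertible over $A$, then so is $\left(\begin{smallmatrix}Z&Q\\P&0\end{smallmatrix}\right)$. The lower right block of its inverse is $-X^{-1}$, so $X^{-1}$ is rational too. Hence rationality is transitive: if all elements of a subring $K'$ are rational over $K$, then whatever is rational over $K'$ is rational over $K$.

\begin{prop}\label{prop:rat}
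Every element of $A$ is rational over $S^2(A)$.
\end{prop}

\begin{proof}
Let $a\in A$ and $V=V(a)$, and choose $e,f$ as in (\ref{ef}) for $X=V$. The maps $\alpha_V$ and $\psi_V$ have matrices $u\in fM_n(A)e$ and $u'\in eM_n(A)f$, with $uu'=f$ and $u'u=e$. The entries of $u'$ lie in $S(A)$, because $\psi_V(v\ot1)=v\ui\ot S(v\uii)$.

By Lemma \ref{lem:per} with $j=0$, there are $q\in fM_n(S(A))e$ and $q'\in eM_n(S(A))f$ with $qq'=f$ and $q'q=e$. The square matrix
\[
Z=qu'+1-f\in M_n(S(A))
\]
has the inverse $uq'+1-f$ over $A$. Hence $u=Z^{-1}q$ is rational over $S(A)$.

The element $a\ot1\in V\ot_CA$ is a column over $C$. The map $V\ot_LA\to A$, $v\ot b\mapsto\eps_B(v)b$, is given by a row over $B$, and it sends $\alpha_V(a\ot1)$ to $a$. So $a$ is rational over $S(A)$. Applying $S$ and transposing shows that $S(a)$ is rational over $S^2(A)$. Since $a$ was arbitrary, transitivity finishes the proof.
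\end{proof}

\subsection{Injectivity}

A ring is {\em stably finite} if every surjective endomorphism of a finitely generated projective module is injective. The next result extends \cite[Theorem A(i)]{Sk}.

\begin{prop}\label{prop:inj}
If $A$ is stably finite, then $S$ is injective.
\end{prop}

\begin{proof}
Let $J=\ker S$. It is an ideal, and $\eps_B(J)=0$ because $\pi_RS=\pi_Rs_L\pi_L$. Take $a\in J$ and put $V=V(a)$, $U=V\cap J$ and $X=V/U$.

The map $V\ot_CA\to A\ot_LA$, $v\ot b\mapsto b\ot S(v)$, is well defined and has kernel $U\ot_CA$. By (\ref{swap}) it sends $\psi_V(v\ot1)$ to $\gamma_L(S(v))$. Hence
\begin{equation}\label{psiU}
\psi_V(U\ot_LA)\subseteq U\ot_CA .
\end{equation}
The map $V\ot_LA\to A\ot_RA$, $v\ot b\mapsto S(b)\ot S(v)$, is well defined and has kernel $U\ot_LA+V\ot_LJ$. It sends $\alpha_V(v\ot1)$ to $\gamma_R(S(v))$. Hence
\begin{equation}\label{alphaU}
\alpha_V(U\ot_CA)\subseteq U\ot_LA+V\ot_LJ .
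\end{equation}

By (\ref{psiU}), $\psi_V$ induces a surjection $\bar\psi\colon X\ot_LA\to X\ot_CA$. By (\ref{alphaU}), $\bar\psi$ becomes an isomorphism modulo $J$, with inverse induced by $\alpha_V$. Let $e,f$ be as in (\ref{ef}). They are then equivalent modulo $J$. Since $S^2$ factors through $A/J$, the idempotents $S^2(e)$ and $S^2(f)$ are equivalent over $A$. Lemma \ref{lem:per} shows that the source and the target of $\bar\psi$ are isomorphic.

By stable finiteness $\bar\psi$ is injective. Now $\psi_V(\gamma_L(a))=a\ot1$ lies in $U\ot_CA$, so $\gamma_L(a)\in U\ot_LA$. Therefore $a=\eps_B(a\di)a\dii=0$.
\end{proof}

\subsection{Surjectivity}

The finiteness condition that we need on a ring is the following.
\begin{itemize}
\item[(E)] Every injective endomorphism of a finitely generated free right module has essential image.
\end{itemize}
It holds if the right regular module has finite uniform dimension, since a submodule of full uniform dimension is essential. In particular it holds for right noetherian rings. It also implies stable finiteness. Indeed, if $XY=1$ for square matrices, then $Y$ is injective and its image is an essential direct summand, so $Y$ is invertible.

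\begin{lemma}\label{lem:mix}
For all $w,k\in A$ one has, in $A\ot_RA$,
\[
k\ui\ot wk\uii=S(w\di)(w\dii k)\ui\ot(w\dii k)\uii .
\]
\end{lemma}

\begin{proof}
By (\ref{tak}) there is a well defined map
\[
A\ot_LA\ot_RA\to A\ot_RA,\qquad a\ot b\ot c\mapsto S(a)bk\ui\ot ck\uii .
\]
Its value on $(\id\ot\gamma_R)\gamma_L(w)$ is the right hand side. By (\ref{mixed}) this is also its value on $(\gamma_L\ot\id)\gamma_R(w)$, which is
\[
\eps_C(w\ui)k\ui\ot w\uii k\uii=k\ui\ot w\uii S^{-1}(\eps_C(w\ui))k\uii=k\ui\ot wk\uii .
\]
Here we used (\ref{antip}), (\ref{tak}) and (\ref{counit}) in turn.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a Hopf algebroid over a semisimple artinian ring. If $A$ or $A^{op}$ satisfies {\rm(E)}, then the antipode is bijective. This is the case if $A$ has finite uniform dimension on one side, and in particular if $A$ is left or right noetherian.
\end{theorem}

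\begin{proof}
Reversing the product and the coproducts if necessary, we assume that $A$ satisfies (E). By Proposition \ref{prop:inj}, $S$ is injective. Put
\[
K=S^2(A)\ \subseteq\ K'=S(A).
\]
The ring $K$ is isomorphic to $A$, so it satisfies (E). By (\ref{swap}), both coproducts map $K$ into its own tensor square, and the same holds for $K'$.

Fix $a\in A$ and put $W=W(a)$. We must show that $W\subseteq K'$. Write $W=Bw_1+\dots+Bw_r$ and consider the right ideal
\[
I=\{k\in K\mid Wk\subseteq K\}
\]
of $K$. It is the kernel of the right $K$-module map $\nu\colon K\to(A/K)^r$, $k\mapsto(w_ik+K)_i$.

{\em Step 1: $I$ is essential in $K$.} By Proposition \ref{prop:rat} we can write $w_i=PZ^{-1}Q$ with a row $P$, a column $Q$ and a matrix $Z\in M_n(K)$, all over $K$. The matrix $Z$ acts injectively on $K^n$, so $ZK^n$ is essential. Its inverse image $\{k\in K\mid Qk\in ZK^n\}$ is an essential right ideal, and $w_i$ multiplies it into $K$. Thus $I$ contains an intersection of $r$ essential right ideals.

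{\em Step 2: $\gamma_R(I)\subseteq K\ot_RI$.} Let $k\in I$. We have $\gamma_L(w_i)\in A\ot_LW$ and $Wk\subseteq K$. Lemma \ref{lem:mix} therefore gives $k\ui\ot w_ik\uii\in A\ot_RK$ for every $i$. So $(\id\ot\nu)\gamma_R(k)$ vanishes in $A\ot_R(A/K)^r$, hence already in $K\ot_R(A/K)^r$. This is the claim.

{\em Step 3.} Let $I'=\{h\in K'\mid S(h)\in I\}$. It is a left ideal of $K'$, and $S(I')=I$. Since $S\colon K'\to K$ is an anti-isomorphism, the map
\[
K'\ot_LK'\to K\ot_RK,\qquad b\ot c\mapsto S(c)\ot S(b),
\]
is bijective. It carries $I'\ot_LK'$ onto $K\ot_RI$, and it carries $\gamma_L(h)$ to $\gamma_R(S(h))$. By Step 2,
\begin{equation}\label{Iprime}
\gamma_L(I')\subseteq I'\ot_LK' .
\end{equation}
For $h\in I'$ it follows that $\eps_C(h)=S(h\di)h\dii\in IK'$, and so $W\eps_C(h)\subseteq KK'=K'$. Thus $\eps_C(I')$ lies in the right ideal
\[
\{y\in C\mid Wy\subseteq K'\}
\]
of $C$. This right ideal equals $eC$ for an idempotent $e\in C$.

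{\em Step 4.} Let $h\in I'$. By (\ref{Iprime}) we have $V(h)\subseteq I'$, so Lemma \ref{lem:fin} gives $\gamma_R(h)\in I'\ot_RA$. Applying $S$ to the last expression in (\ref{counit}), we obtain
\[
S(h)=\eps_C(h\ui)S(h\uii)\in eA .
\]
Hence $I\cap(1-e)K=0$. Since $1-e\in K$, Step 1 forces $e=1$. Therefore $a\in W\subseteq S(A)$.
\end{proof}

\begin{cor}\label{cor:wha}
Let $H$ be a weak Hopf algebra over a field. If $H$ is left or right noetherian, or more generally has finite uniform dimension on one side, then its antipode is bijective. In particular, $H$ is left noetherian if and only if it is right noetherian.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to the Hopf algebroid of Section \ref{sec:ex}. A bijective antipode is an isomorphism $H\cong H^{op}$.
\end{proof}

\section{Homological integrals and the Gorenstein property}\label{sec:int}

A noetherian algebra $H$ over a field is {\em AS Gorenstein of dimension $d$} if the following conditions hold on both sides. The regular module has injective dimension $d$. For every finite dimensional module $V$, the space $\Ext^i_H(V,H)$ vanishes for $i\neq d$ and is finite dimensional for $i=d$.

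For a weak Hopf algebra the groups $\Ext_H^i(H_t,H)$ are the homological counterparts of the space of integrals \cite{RWZ2}. They can be non-zero in several degrees, as direct sums of Hopf algebras show. We first split $H$ into summands on which the vanishing of $\Ext^i_H(V,H)$ does not depend on $V$. We then show that, in the PI case, each summand has its integrals in a single degree.

\subsection{Components}

In this subsection $H$ is a weak Hopf algebra with bijective antipode. We recall some standard facts \cite{NV,RWZ1}. Left $H$-modules form a monoidal category, with product $M\bx N=\Delta(1)(M\ot N)$ and unit $\one=H_t$. The product is exact and preserves direct sums in each variable. Because $S$ is bijective, every finite dimensional module $V$ has a left and a right dual, both on the dual vector space. We write $V^*$ for the one with evaluation $V^*\bx V\to\one$ and coevaluation $\one\to V\bx V^*$.

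The functors $V\bx-$ and $-\bx V$ thus have left and right adjoints of the same form. Hence they preserve finitely generated projective modules, and the adjunctions extend to $\Ext$ groups.

\begin{prop}\label{prop:comp}
Suppose that all simple $H$-modules are finite dimensional. Then $H$ is a finite direct sum of weak Hopf algebras $D$ with the following property, on both sides.
\begin{itemize}
\item[{\rm(H)}] For each $i$, the functor $\Ext^i_D(-,D)$ is exact on finite dimensional modules. If it vanishes on one non-zero such module, then it vanishes on all of them.
\end{itemize}
\end{prop}

\begin{proof}
{\em The unit is semisimple.} This is well known (see \cite[Section 4.3]{EGNO}), and we recall an argument that works over any field. Let $U\subseteq\one$ and $Q=\one/U$. The map $U\bx Q\to\one\bx Q=Q$ is injective, and its composite with the surjection $U\to U\bx Q$ is zero. So $U\bx Q=0$ and $U\bx U\cong U$. Now $Q^*$ embeds in $\one$ and is a retract of $Q^*\bx Q\bx Q^*$. So $U\bx Q^*$ embeds in $U\bx Q\bx Q^*=0$. The intersection $X=U\cap Q^*$ satisfies $X\cong X\bx X\subseteq U\bx Q^*=0$. Counting dimensions gives $\one=U\oplus Q^*$.

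{\em The decomposition.} Write $\one=\bigoplus_a\one_a$ with $\one_a$ simple. By the above, $\one_a\bx\one_b=0$ for $a\neq b$. Every module is naturally the direct sum of the modules $\one_a\bx M\bx\one_b$. The projections are natural endomorphisms of the identity functor, so they are given by orthogonal central idempotents $z_{ab}\in H$ with sum $1$. Say that $M$ has {\em type} $(a,b)$ if $z_{ab}M=M$.

The dual $\one_a^*$ is a simple summand of $\one$ with $\one_a^*\bx\one_a\neq0$, so it is isomorphic to $\one_a$. Let $V\neq0$ be finite dimensional of type $(a,b)$. Then $V^*$ has type $(b,a)$. Coevaluation and evaluation are non-zero, so they give
\begin{equation}\label{evs}
\one_a\hookrightarrow V\bx V^*,\qquad V^*\bx V\twoheadrightarrow\one_b .
\end{equation}
Write $a\sim b$ if $z_{ab}\neq0$, that is, if there is a simple module of type $(a,b)$. This relation is reflexive. It is symmetric because simple modules have duals. It is transitive because, by (\ref{evs}), $V\bx M\neq0$ for every non-zero $M$ of type $(b,c)$.

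For an equivalence class $\Lambda$ put $z=\sum_{a,b\in\Lambda}z_{ab}$. These idempotents have sum $1$. On $M\bx N$ the element $z$ acts in the same way as $z\ot1$ and as $1\ot z$. Taking $M=N=H$ gives
\[
\Delta(z)=(z\ot1)\Delta(1)=(1\ot z)\Delta(1).
\]
Apply $S$ to the first factor and multiply. Since $S(z)$ is central, the last equality gives $S(z)=z$. Hence $H$ is the direct sum of the weak Hopf algebras $D=zH$. For $D$-modules $V$ we have $\Ext^i_D(V,D)=\Ext^i_H(V,H)$.

{\em Property {\rm(H)}.} Exactness is proved as in \cite{WZ,RWZ1}. There is a natural isomorphism $\Ext^i_H(V,H)\cong\Ext^i_H(\one,H\bx V^*)$. The functor $V\mapsto H\bx V^*$ takes short exact sequences to short exact sequences of projective modules, and these split.

Let $\mathcal N$ be the class of finite dimensional modules killed by $\Ext^i_H(-,H)$. By exactness it is closed under subquotients. It is also closed under $X\bx-$ and $-\bx X$ for finite dimensional $X$, because adjunction replaces $H$ by a finitely generated projective module. Suppose that $\mathcal N$ contains a non-zero $D$-module. Then it contains a simple one, and so by (\ref{evs}) it contains $\one_a$ for some $a\in\Lambda$. For $c\in\Lambda$ choose a simple module $X$ of type $(a,c)$. Then $X=\one_a\bx X\in\mathcal N$, and (\ref{evs}) gives $\one_c\in\mathcal N$. Hence every finite dimensional $D$-module $V=\bigoplus_{c\in\Lambda}\one_c\bx V$ lies in $\mathcal N$.

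The statement for right modules follows, since $S$ is an anti-automorphism of $D$.
\end{proof}

\subsection{Algebras with a polynomial identity}

Let $D$ be an affine noetherian PI algebra. We use the following known results.
\begin{itemize}
\item[(P1)] Simple $D$-modules are finite dimensional, and $D$ has finite classical Krull dimension. In a prime factor of $D$, every non-zero ideal meets the centre non-trivially, and inverting the non-zero central elements gives a simple artinian ring \cite[Chapter 13]{MR}.
\item[(P2)] The injective hull of a locally finite dimensional module is locally finite dimensional. This follows from (P1) and Jategaonkar's theorem on fully bounded noetherian rings \cite{J}.
\item[(P3)] For ideals $I,I'$, the bimodule $\Ext^i_D(D/I,D/I')$ is finitely generated on each side \cite[Theorem 3.5]{SZ}. In particular it is finite dimensional if $D/I$ is.
\item[(P4)] If $D$ has injective dimension $d<\infty$ and $\Ext^d_D(V,D)\neq0$ for all simple $V$, then $D$ is Auslander--Gorenstein and Cohen--Macaulay \cite[Theorem 3.10]{SZ}.
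\end{itemize}
The next proposition is in substance the ring theoretic part of the theorem of Wu and Zhang \cite{WZ}. We include a proof for completeness.

\begin{prop}\label{prop:PI}
Let $D\neq0$ be an affine noetherian PI algebra that has an anti-automorphism and satisfies {\rm(H)}. Then $D$ is AS Gorenstein, Auslander--Gorenstein and Cohen--Macaulay.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of those $i$ for which $\Ext^i_D(-,D)$ is non-zero on finite dimensional modules. Because of the anti-automorphism, $\Sigma$ is the same on both sides. Say that a module has {\em size at most $\delta$} if it is killed by an ideal $I$ such that $D/I$ has classical Krull dimension at most $\delta$. Such a module has a finite filtration whose factors are killed by primes containing $I$. So in an induction on $\delta$ it suffices to treat modules over a prime factor $T=D/P$ of dimension $\delta$. Let $Q$ be the central quotient ring of $T$. For a non-zero central $c\in T$, the modules over $T/cT$ have size at most $\delta-1$.

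{\em The set $\Sigma$ is bounded.} Put $\Gamma^i(M)=\varinjlim\Ext^i_D(D/I,M)$, where $I$ runs over the ideals of finite codimension. These functors commute with directed unions. We claim that $\Gamma^i(M)=0$ for $i>\delta$ if $M$ has size at most $\delta$.

For $\delta=0$ this follows from (P2), since $\Gamma^0$ is the identity on locally finite dimensional modules. Let $\delta>0$, and let $M$ be a $T$-module. By (P3) the right $T$-module $\Ext^i_D(D/I,T)$ is finite dimensional, so a non-zero central element kills it. Localizing gives $\Ext^i_D(D/I,Q)=0$. Hence all the $\Gamma^i$ vanish on $Q$-modules. The kernel and cokernel of $M\to Q\ot_TM$ are directed unions of modules of size at most $\delta-1$. The long exact sequences now prove the claim.

By the exactness in (H), the maps in the direct system defining $\Gamma^i(D)$ are injective. So $\Sigma$ is bounded by the classical Krull dimension of $D$.

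{\em The injective dimension is finite.} Let $d=\max\Sigma$, with $d=-1$ if $\Sigma$ is empty. We claim that $\Ext^j_D(M,D)=0$ for all $j>d$ and all finitely generated $M$. This is clear in size $0$.

Let $\delta>0$, $j>d$ and $N=\Ext^j_D(T,D)$. By induction and the sequence $0\to T\xrightarrow{c}T\to T/cT\to0$, every non-zero central $c$ acts bijectively on $N$. So $N$ is a $Q$-module, and by (P3) it is finitely generated over $T$. If $N\neq0$, then $Q$ is finitely generated over $T$. Clearing denominators gives $Q=T$, which contradicts $\delta>0$. So $N=0$. For a finitely generated $T$-module $M$, there are $r\geq1$, $s\geq0$ and a map $M^r\to T^s$ that becomes bijective over $Q$. Its kernel and cokernel have size at most $\delta-1$, and the claim follows.

In particular $d\geq0$, and $D$ has injective dimension $d$ on both sides.

{\em The set $\Sigma$ has one element.} Let $V\neq0$ be finite dimensional. Each $\Ext^q_D(V,D)$ is finite dimensional, by (P3) and exactness. As the injective dimension is finite, there is a convergent spectral sequence
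\[
E_2^{p,-q}=\Ext^p_{D^{op}}(\Ext^q_D(V,D),D)\ \Longrightarrow\ V,
\]
with abutment concentrated in total degree $p-q=0$. By (H), $E_2^{p,-q}\neq0$ exactly when $p,q\in\Sigma$. The term with $p=\max\Sigma$ and $q=\min\Sigma$ neither receives nor supports a non-zero differential. Hence $\min\Sigma=\max\Sigma=d$.

Thus $D$ is AS Gorenstein, and (P4) gives the remaining assertions.
\end{proof}

\begin{theorem}\label{thm:BG}
Let $H$ be an affine weak Hopf algebra over a field that satisfies a polynomial identity and is left or right noetherian. Then $H$ is a finite direct sum of weak Hopf algebras, each of which is AS Gorenstein, Auslander--Gorenstein and Cohen--Macaulay. In particular $H$ has finite injective dimension on both sides.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:wha} the antipode is bijective and $H$ is noetherian on both sides. By (P1) its simple modules are finite dimensional, so Proposition \ref{prop:comp} applies. Each summand is an affine noetherian PI algebra satisfying (H), and the antipode is an anti-automorphism of it. Proposition \ref{prop:PI} completes the proof.
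\end{proof}

\end{document}
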